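\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\AT}{\mathtt{at}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\rulebox}[2]{\begin{center}\fbox{\parbox{0.85\textwidth}{\textbf{#1}\\[3pt]#2}}\end{center}}

\title{Systematic Scan on Partite Complexes:\\ Entropy Contraction from the Top Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
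\maketitle

\begin{abstract}
We study the systematic scan on a weighted $n$-partite simplicial complex, the walk that resamples the coordinates in a deterministic order. We show that it inherits entropy contraction from the down-up walk, in every order, with a loss that depends only on the links of codimension two. No graph structure, degree bound or lower bound on the marginals is assumed.

As an application, for every $\delta>0$ the scan mixes in $O_\delta(\log n)$ sweeps for proper colorings with $q\ge(1+\delta)\Delta$ colors, on every graph of sufficiently large maximum degree $\Delta$. The constant does not depend on $\Delta$ or $q$. The same holds for list colorings, and for the antiferromagnetic Potts model when $q\ge(1+\delta)(1-\beta)\Delta$. The input on the down-up walk is a recent theorem of Boban et al.

A linear number of spare colors is necessary. With $q=\Delta+s$ colors, every fixed order needs $\Omega((\Delta/s)^2\log(n/\Delta))$ sweeps on a union of cliques, although this distribution is spectrally independent under all pinnings.
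\end{abstract}

\section{Introduction}

\subsection{The Down-Up Walk and the Systematic Scan}

Let $\pi$ be a distribution with support $\Omega\subseteq U_1\times\cdots\times U_n$, where the sets $U_i$ are finite. Equivalently, $\pi$ is a weighted $n$-partite simplicial complex whose facets are the elements of $\Omega$. To \emph{update} coordinate $i$ is to redraw it from $\pi$ given the other coordinates. The \emph{down-up walk}, or Glauber dynamics, updates a uniformly random coordinate at each step. The \emph{systematic scan} spends no randomness on this choice.

\rulebox{Update Rule for One Sweep of the Systematic Scan}{Given an ordering $\sigma$ of $[n]$, update the coordinates $\sigma(1),\sigma(2),\dots,\sigma(n)$ in turn.}

We count the mixing time of the scan in sweeps. Thus $O(\log n)$ sweeps match the optimal bound of $O(n\log n)$ steps for the down-up walk. Our upper bounds hold for every ordering, and the ordering may change from one sweep to the next.

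\subsection{Motivation: Transferring Mixing Results to the Scan}

Most recent optimal mixing bounds are proved for the down-up walk, through spectral or entropic independence \cite{ALO20,AJKPV22}. They usually take the form of \emph{approximate tensorization of entropy},
\[ \Ent(f)\le A\sum_{i=1}^n\Ent_i(f)\qquad\text{for all }f\ge0, \]
where $\Ent_i(f)$ is the entropy removed by updating coordinate $i$. We write $\AT(\pi)$ for the least such $A$.

One would like to carry these bounds over to the scan. Alev and Parzanchevski \cite{AP23} analyzed the scan through high dimensional expansion, under hypotheses much stronger than spectral independence. Alev and Rao \cite{AR24} then changed the chain, letting an expander walk pick the coordinates. This costs $O(1)$ random bits per step for the choice of coordinate. Their entropy bounds pass through a log-Sobolev inequality, so they need marginals bounded below. For colorings they obtain optimal mixing when $\Delta=O(1)$ and $q\ge(11/6-\varepsilon_0)\Delta$, with $\varepsilon_0\approx10^{-5}$.

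Here we keep the scan itself, and identify a local parameter that controls the transfer. For colorings this removes the expander and the bounds on the degree and the marginals, and it reaches $(1+\delta)\Delta$ colors.

\subsection{Our Results}

\subsubsection*{Comparing the Scan with the Down-Up Walk}

A \emph{top link} of type $\{i,j\}$ is the conditional law of $(x_i,x_j)$ given all other coordinates. Entropy tensorizes with constant $1$ for a product measure. Let $1+\rho_{ij}$ be the worst tensorization constant among the top links of type $\{i,j\}$, and put $R=\max_i\sum_{j\ne i}\rho_{ij}$.

\begin{theorem}[Simplified Version of Theorem \ref{thm:main} and Corollary \ref{cor:contract}]\label{thm:intro-main}
For every $\pi$ and every ordering, one sweep multiplies the relative entropy to $\pi$ by at most
\[ 1-\frac{1}{1+\AT(\pi)\cdot Re^{R}}. \]
\end{theorem}

Unlike in Dobrushin-type conditions, $R$ may be any constant. The theorem extends to partial updates such as Metropolis moves (Theorem \ref{thm:partial}).

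To apply it we need to estimate $\rho_{ij}$. Let $1+\kappa_{ij}$ be the largest density of a top link of type $\{i,j\}$ with respect to the product of its marginals. This is a one-sided condition, so hard constraints are allowed. Put
\[ K=\max_i\sum_{j\neq i}\kappa_{ij},\qquad L=\max_i\sum_{j\ne i}\kappa_{ij}^2. \]

\begin{theorem}[Simplified Version of Lemma \ref{lem:two} and Theorem \ref{thm:poly}]
Suppose that all $\kappa_{ij}\le1/8$. Then $R\le8K$. If also $L=O(1)$, the factor $Re^R$ in Theorem \ref{thm:intro-main} can be replaced by $O(K+K^3)$.
\end{theorem}

\subsubsection*{Sampling Using the Scan}

\begin{theorem}[Simplified Version of Theorem \ref{thm:col}]\label{thm:intro-col}
For every $\delta>0$ there are $\Delta_0$ and $C$ with the following property. Let $G$ be a graph on $n$ vertices with maximum degree $\Delta\ge\Delta_0$, and let $q\ge(1+\delta)\Delta$. Then the systematic scan on proper $q$-colorings of $G$, in any order, satisfies
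\[ \Tmix(\varepsilon)\le C\log(2n/\varepsilon). \]
\end{theorem}

The degree may grow with $n$ at any rate, and $C$ depends only on $\delta$. The ratio $q/\Delta$ cannot be lowered to $1$, since the chain is frozen on $K_{\Delta+1}$ with $\Delta+1$ colors. Theorem \ref{thm:col} also covers list colorings and the Metropolis scan. Theorem \ref{thm:potts} covers the antiferromagnetic Potts model up to a factor $1+\delta$ from its tree uniqueness threshold.

\subsubsection*{Lower Bounds}

The next result shows that a bound of $O(\log n)$ sweeps with a constant independent of the degree requires $q-\Delta=\Omega(\Delta)$.

\begin{theorem}[Simplified Version of Theorem \ref{thm:lower}]
Let $q=\Delta+s$ with $2\le s\le(\Delta+1)/28$. On a disjoint union of $N$ copies of $K_{\Delta+1}$, the scan in any fixed order needs $\Omega\big((\Delta/s)^2\log(2N)\big)$ sweeps to mix.
\end{theorem}

These distributions are spectrally independent under all pinnings. For $s=2$ and $N=1$, the down-up walk mixes in $O(n\log n)$ steps and the scan needs $\Omega(n^3)$ updates. So the transfer sought in \cite{AP23,AR24} does not follow from spectral independence alone. The example also shows that the factor $K^3$ in our comparison inequality cannot be lowered below order $K^2$.

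\subsection{Related Work}

Hayes \cite{Hay06} and Dyer, Goldberg and Jerrum \cite{DGJ06,DGJ08} analyzed the scan under Dobrushin-type conditions. On general graphs these apply to colorings with $q>2\Delta$. Blanca and Zhang \cite{BZ23} obtained optimal mixing of the scan from spectral independence for monotone, marginally bounded systems.

The closest work is that of Blanca and Rafid \cite{BR26}, who derive optimal mixing of the scan from approximate tensorization. Their applications include colorings of bounded-degree graphs with $q\ge(11/6-\varepsilon_0)\Delta$. For fixed $\Delta$, their result can be combined with \cite{BCF26} to give $O_\Delta(\log n)$ sweeps in the range of Theorem \ref{thm:intro-col}. What is new in that theorem is the uniformity in $\Delta$ and $q$, and with it the case of unbounded degree.

Approximate tensorization for colorings and for the Potts model in our range is due to Boban, Chen, Feng, Guo, Liu, Liu, Yang and Zhang \cite{BCF26}. We use it as a black box. Mizgerd \cite{Miz26} proved polynomial mixing of the down-up walk for all $q\ge\Delta+2$. Our lower bound shows that the scan can be polynomially slower in that range.

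The plan of our proof comes from the detectability lemma for frustration-free Hamiltonians \cite{AALV09}, in the form given by Anshu, Arad and Vidick \cite{AAV16}. There one bounds the energy left after a sweep by the norm lost during it, paying for each pair of non-commuting projections. We do this for entropy, and pay for a pair only in proportion to its dependence. Criteria for approximate tensorization under weak dependence appear in \cite{CMT15,Mar15}.

Gaitonde and Mossel \cite{GM24} compared the spectral gaps of the two chains for arbitrary distributions. They showed that a loss of order $n^2$ in the number of updates can occur, for the hard-core model on a complete graph. Our lower bound is a coloring analogue of their example, with the dependence on the number of spare colors worked out. It is proved by an eigenfunction argument as in \cite{Wil04}.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:scan} proves the general comparison. Section \ref{sec:links} proves the inequalities on top links and the polynomial bound. Section \ref{sec:app} contains the applications, and Section \ref{sec:lower} the lower bounds.

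\subsection{Open Questions and Future Directions}

\begin{itemize}
\item We bound the optimal loss in our comparison inequality between $K^2$ and $K^3$. Which exponent is correct?
\item The parameters $R$ and $K$ are row sums over worst-case links. They can grow with $n$ for dense Ising models whose interaction matrix has small operator norm, so our results do not give optimal mixing for the second application in \cite{AR24}.
\item Theorem \ref{thm:intro-col} inherits the condition $\Delta\ge\Delta_0(\delta)$ from \cite{BCF26}. We do not determine the worst-case mixing time of the scan when $q-\Delta=o(\Delta)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and Updates}

Logarithms are natural. Unless stated otherwise, expectations, variances, standard deviations $\sd(\cdot)$ and $L^2$ norms $\|\cdot\|$ refer to $\pi$. For $f\ge0$ let $\Ent(f)=\E[f\log f]-\E f\log\E f$. For $S\subseteq[n]$ let
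\[ \Pp_Sf=\E[f\mid x_{[n]\setminus S}],\qquad \Ent_S(f)=\Ent(f)-\Ent(\Pp_Sf). \]
We abbreviate $\Pp_{\{i\}}$, $\Ent_{\{i\}}$ and $\Ent_{\{i,j\}}$ to $\Pp_i$, $\Ent_i$ and $\Ent_{ij}$. We also use the Hellinger energy
\[ \Hel_i(f)=\big\|\sqrt f-\Pp_i\sqrt f\big\|^2. \]

\begin{fact}\label{fac:ent}
Let $f\ge 0$.
\begin{enumerate}
\item $\Ent_S(f)$ is the average, over $x_{[n]\setminus S}$, of the entropy of $f$ under the conditional law of $x_S$. In particular it is nonnegative and convex in $f$.
\item If $T\subseteq S$, then $\Ent_S(f)=\Ent_T(f)+\Ent_S(\Pp_Tf)\ge\Ent_T(f)$.
\item $\Var(\sqrt f)\le\Ent(f)$, and hence $\Hel_i(f)\le\Ent_i(f)$.
\end{enumerate}
\end{fact}

\begin{proof}
The first item is the chain rule together with the convexity of entropy. The second follows from $\Pp_S\Pp_T=\Pp_S$. For the third, normalize so that $\E f=1$. Jensen's inequality under the measure $f\pi$ gives $\Ent(f)\ge-2\log\E\sqrt f\ge1-(\E\sqrt f)^2$.
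\end{proof}

After relabeling, the ordering of a given sweep is $1,\dots,n$. Each $\Pp_i$ is reversible. So a sweep takes a distribution with density $f$ relative to $\pi$ to the one with density $\Pp_n\cdots\Pp_1f$. For a density $f$, the quantity $\Ent(f)$ is the relative entropy of $f\pi$ with respect to $\pi$.

We write $\Tmix(\varepsilon)$ for the least number of sweeps after which the total variation distance to $\pi$ is at most $\varepsilon$ from every starting point in $\Omega$. By Pinsker's inequality this distance is at most $\sqrt{\Ent(f)/2}$.

\subsection{Top Links}

Fix $i\ne j$ and an assignment $\tau$ of positive probability to the other coordinates. Let $\pi^\tau$ be the conditional law of $(x_i,x_j)$, with marginals $\pi^\tau_i$ and $\pi^\tau_j$. Define $\rho_{ij}\in[0,\infty]$ as the least $\rho\ge0$ such that every such link satisfies
\begin{equation}\label{eq:rho}
\Ent(f)\le(1+\rho)\big(\Ent_i(f)+\Ent_j(f)\big)\qquad\text{for all }f\ge0,
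\end{equation}
with all entropies computed under $\pi^\tau$. Define $\kappa_{ij}$ as the least $\kappa\ge0$ such that every such link satisfies
\begin{equation}\label{eq:kappa}
\pi^\tau(a,b)\le(1+\kappa)\,\pi_i^\tau(a)\,\pi^\tau_j(b)\qquad\text{for all }a,b.
\end{equation}
Both parameters are symmetric in $i$ and $j$. Both vanish when $x_i$ and $x_j$ are conditionally independent given the other coordinates. The quantities $R$, $K$ and $L$ are as in the introduction.

\section{Entropy Contraction for the Scan}\label{sec:scan}

Throughout this section we assume $R<\infty$. Our main inequality says that the entropy which single updates could still remove after a sweep is bounded by the entropy that the sweep removed.

\begin{theorem}\label{thm:main}
For every $f\ge0$, the function $f_n=\Pp_n\cdots\Pp_1f$ satisfies
\[ \sum_{i=1}^n\Ent_i(f_n)\le Re^R\,\big(\Ent(f)-\Ent(f_n)\big). \]
\end{theorem}

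\begin{corollary}\label{cor:contract}
Suppose that $\sum_i\Ent_i(f_n)\le B(\Ent(f)-\Ent(f_n))$, for instance with $B=Re^R$. Then
\[ \Ent(f_n)\le\Big(1-\frac1{1+B\cdot\AT(\pi)}\Big)\Ent(f). \]
\end{corollary}

\begin{proof}
Approximate tensorization applied to $f_n$ gives $\Ent(f_n)\le B\cdot\AT(\pi)(\Ent(f)-\Ent(f_n))$. Rearrange.
\end{proof}

The same argument handles updates that are only sometimes carried out. A \emph{partial update} of coordinate $j$ is an operator
\[ \Mm_jf=\theta_j\,\Pp_jf+(1-\theta_j)f, \]
where $\theta_j:\Omega\to[0,1]$ does not depend on $x_j$. It is reversible with respect to $\pi$. Let $\gamma_{ij}$ be the largest oscillation of $\theta_j$ on a top link of type $\{i,j\}$, and put $\Gamma=\max_j\sum_{i\ne j}\gamma_{ij}$.

\begin{theorem}\label{thm:partial}
Suppose that $\theta_j\ge1/r$ for all $j$. For every $f\ge0$, the function $f_n=\Mm_n\cdots\Mm_1f$ satisfies
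\[ \sum_{i=1}^n\Ent_i(f_n)\le re^R(1+R+\Gamma)\,\big(\Ent(f)-\Ent(f_n)\big). \]
\end{theorem}

\subsection{The Effect of One Update on Another, Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:commute}
For $i\ne j$ and $f\ge0$,
\[ \Ent_i(\Pp_jf)\le(1+\rho_{ij})\Ent_i(f)+\rho_{ij}\Ent_j(f). \]
The same inequality holds within each top link of type $\{i,j\}$.
\end{lemma}

\begin{proof}
By Fact \ref{fac:ent}(2),
\[ \Ent_i(\Pp_jf)\le\Ent_{ij}(\Pp_jf)=\Ent_{ij}(f)-\Ent_j(f). \]
Bound $\Ent_{ij}(f)$ by \eqref{eq:rho}, either within one link or averaged over the links.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_0=f$ and $f_j=\Pp_jf_{j-1}$. The entropy lost at step $j$ is $\delta_j=\Ent_j(f_{j-1})$, so $\sum_j\delta_j=\Ent(f)-\Ent(f_n)$.

Fix $i$. Since $\Pp_if_i=f_i$, we have $\Ent_i(f_i)=0$. For $j>i$, Lemma \ref{lem:commute} gives
\[ \Ent_i(f_j)\le(1+\rho_{ij})\Ent_i(f_{j-1})+\rho_{ij}\delta_j. \]
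As $\prod_{j}(1+\rho_{ij})\le e^R$, iterating yields $\Ent_i(f_n)\le e^R\sum_{j>i}\rho_{ij}\delta_j$. Sum over $i$ and use $\sum_i\rho_{ij}\le R$.
\end{proof}

\begin{remark}
This proof uses only the chain rule and Jensen's inequality. It therefore holds for the $\Phi$-entropy of any convex $\Phi$, with $\rho_{ij}$ defined through that $\Phi$-entropy.
\end{remark}

\subsection{Partial Updates, Proof of Theorem \ref{thm:partial}}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
We first show that
\begin{equation}\label{eq:partial}
\Ent_i(\Mm_jf)\le(1+\rho_{ij})\Ent_i(f)+(\rho_{ij}+\gamma_{ij})\Ent_j(f).
\end{equation}
It suffices to work within one top link of type $\{i,j\}$. There $\theta_j$ is a function of $x_i$. Let $\theta$ and $\theta+\gamma$ be its minimum and maximum, so that $\gamma\le\gamma_{ij}$ and $\theta+\gamma\le1$. Then
\[ \Mm_jf=\theta\,\Pp_jf+(1-\theta-\gamma)f+\gamma\,\Mm'f, \]
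where $\Mm'$ is the partial update of coordinate $j$ with parameter $(\theta_j-\theta)/\gamma$. The last term is absent if $\gamma=0$. Since $\Mm'$ preserves the law of the link,
\[ \Ent_i(\Mm'f)\le\Ent(\Mm'f)\le\Ent(f)\le(1+\rho_{ij})\big(\Ent_i(f)+\Ent_j(f)\big). \]
Now apply the convexity of $\Ent_i$ and Lemma \ref{lem:commute}. The coefficient of $\Ent_i(f)$ is $1+(\theta+\gamma)\rho_{ij}$, and that of $\Ent_j(f)$ is $(\theta+\gamma)\rho_{ij}+\gamma$. This proves \eqref{eq:partial}.

Let $f_j=\Mm_jf_{j-1}$ and $\delta_j=\Ent(f_{j-1})-\Ent(f_j)$. Since $\Pp_j\Mm_j=\Pp_j$, we have $\delta_j=\Ent_j(f_{j-1})-\Ent_j(f_j)$. Convexity, applied with all coordinates but $j$ fixed, gives $\Ent_j(f_j)\le(1-1/r)\Ent_j(f_{j-1})$. Hence
\[ \Ent_j(f_j)\le\Ent_j(f_{j-1})\le r\delta_j. \]
Iterating \eqref{eq:partial} from step $i$ gives
\[ \Ent_i(f_n)\le re^R\Big(\delta_i+\sum_{j>i}(\rho_{ij}+\gamma_{ij})\delta_j\Big). \]
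Summing over $i$ completes the proof.
\end{proof}

\section{Functional Inequalities on Top Links}\label{sec:links}

We now show that the density bound \eqref{eq:kappa} controls $\rho_{ij}$, with no dependence on the sizes of the alphabets or on the smallest marginal.

\begin{lemma}\label{lem:two}
Let $i\neq j$ and suppose that $\kappa=\kappa_{ij}\le1/8$. Then $\rho_{ij}\le8\kappa$. Moreover, every $f\ge0$ satisfies
\begin{align}
\Ent_i(\Pp_jf)&\le\Ent_i(f)+12\kappa\big(\Hel_i(f)+\Hel_j(f)\big),\label{eq:entstep}\\
\Hel_i(\Pp_jf)&\le(1+6\kappa^2)\Hel_i(f)+4\kappa\sqrt{\Hel_i(f)\Hel_j(f)}+15\kappa\,\Hel_j(f).\label{eq:helstep}
\end{align}
\end{lemma}

The factor $e^R$ in Theorem \ref{thm:main} comes from the multiplier $1+\rho_{ij}$ in Lemma \ref{lem:commute}. In \eqref{eq:entstep} there is no such multiplier, and in \eqref{eq:helstep} it is $1+O(\kappa^2)$. This gives a polynomial bound.

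\begin{theorem}\label{thm:poly}
Suppose that all $\kappa_{ij}\le1/8$. For every $f\ge0$, the function $f_n=\Pp_n\cdots\Pp_1f$ satisfies
\[ \sum_{i=1}^n\Ent_i(f_n)\le360\,e^{12L}K(1+K)^2\,\big(\Ent(f)-\Ent(f_n)\big). \]
\end{theorem}

\subsection{Two-Coordinate Inequalities, Proof of Lemma \ref{lem:two}}

\begin{proof}[Proof of Lemma \ref{lem:two}]
It suffices to prove the inequalities within one top link. They can then be averaged over the links, using Cauchy--Schwarz for the middle term of \eqref{eq:helstep}. So let $\pi$ be a law on pairs $(x_i,x_j)$, with marginals $\pi_i$ and $\pi_j$, that satisfies \eqref{eq:kappa}. Then
\begin{equation}\label{eq:couple}
\pi=(1+\kappa)\,\pi_i\otimes\pi_j-\kappa\,\pi',
\end{equation}
where $\pi'$ is a probability distribution with the same marginals as $\pi$. If $\kappa=0$ we take $\pi'=\pi$. Primes will denote expectations under $\pi'$. By \eqref{eq:couple},
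\begin{equation}\label{eq:cov}
\Cov\big(g(x_i),h(x_j)\big)=-\kappa\,\Cov'\big(g(x_i),h(x_j)\big)\qquad\text{for all }g,h.
\end{equation}

\medskip\noindent\emph{Step 1: entropy.} We claim that
\begin{equation}\label{eq:sub}
\Ent(\Pp_jf)\le\Ent_i(f)+4\kappa\Var(\sqrt f).
\end{equation}
By homogeneity we may assume $\E f=1$. Put $\alpha=\Pp_jf$, a function of $x_i$, and $\beta=\Pp_if$, a function of $x_j$. Jensen's inequality under $f\pi$ and \eqref{eq:cov} give
\[ \Ent(\alpha)+\Ent(\beta)-\Ent(f)=\E\Big[f\log\frac{\alpha\beta}{f}\Big]\le\log\E[\alpha\beta]\le\E[\alpha\beta]-1=\kappa\big(1-\E'[\alpha\beta]\big). \]
Let $m=\E\sqrt f$. By concavity, $\E\sqrt\alpha\ge m$ and $\E\sqrt\beta\ge m$. So $\sqrt\alpha$ and $\sqrt\beta$ have variance at most $1-m^2$, and therefore $\E'\sqrt{\alpha\beta}\ge m^2-(1-m^2)$. It follows that
\[ 1-\E'[\alpha\beta]\le1-\big(\E'\sqrt{\alpha\beta}\big)^2\le2\big(1-\E'\sqrt{\alpha\beta}\big)\le4(1-m^2)=4\Var(\sqrt f). \]
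Since $\Ent_i(f)=\Ent(f)-\Ent(\beta)$, this proves \eqref{eq:sub}.

Add $\Ent_j(f)$ to both sides of \eqref{eq:sub} and use Fact \ref{fac:ent}(3). We get $(1-4\kappa)\Ent(f)\le\Ent_i(f)+\Ent_j(f)$. As $(1-4\kappa)^{-1}\le1+8\kappa$, we conclude that $\rho_{ij}\le8\kappa$.

\medskip\noindent\emph{Step 2: variance.} Write $u=\sqrt f$, $h_i=\|u-\Pp_iu\|$, $h_j=\|u-\Pp_ju\|$ and $V=\Var(\Pp_iu)$. By \eqref{eq:cov}, a function of $x_i$ and a function of $x_j$ have correlation at most $\kappa$ in absolute value. Decomposing $\Pp_iu=\Pp_i(u-\Pp_ju)+\Pp_i\Pp_ju$ therefore gives
\[ \sd(\Pp_iu)\le h_j+\kappa\,\sd(\Pp_ju),\qquad\text{and symmetrically}\qquad\sd(\Pp_ju)\le h_i+\kappa\,\sd(\Pp_iu). \]
Hence
\begin{equation}\label{eq:V}
\sqrt V\le\frac{h_j+\kappa h_i}{1-\kappa^2}\le\frac43(h_j+\kappa h_i),\qquad V\le3(h_j^2+\kappa^2h_i^2).
\end{equation}
Thus $\Var(u)=h_i^2+V\le3(h_i^2+h_j^2)$. Together with \eqref{eq:sub} and $\Ent_i(\Pp_jf)\le\Ent(\Pp_jf)$, this proves \eqref{eq:entstep}.

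\medskip\noindent\emph{Step 3: Hellinger energy.} Let $A=\sqrt{\Pp_jf}$ and $g=\Pp_iu\ge0$. Put $a=\sd(A)$, $\mu=\E A$ and $y=\|g\|$. Then $\Hel_i(\Pp_jf)\le a^2$. Since $\E A^2=\E u^2=h_i^2+y^2$, we have
\[ a^2=h_i^2+y^2-\mu^2. \]
We claim that
\begin{equation}\label{eq:claim}
y^2-\mu^2\le\kappa\big(2a\sqrt{2V}+2V\big).
\end{equation}
This is clear if $y\le\mu$, so assume $y>\mu$. Let $D=\sqrt{\E'[g^2\mid x_i]}$, so that $\E D^2=y^2$. By \eqref{eq:couple} we have $\Pp_j(g^2)=y^2+\kappa(y^2-D^2)$. Conditional Cauchy--Schwarz and the concavity of the square root give
\[ y^2=\E[ug]\le\E\Big[A\sqrt{\Pp_j(g^2)}\Big]\le\mu y+\frac{\kappa}{2y}\,\E\big[A(y^2-D^2)\big]. \]
Since $y^2-D^2$ has mean zero, we obtain
\[ y^2-\mu^2\le2y(y-\mu)\le\frac\kappa y\,\E\big[(A-\mu)(y^2-D^2)\big]. \]
Because $A\ge0$ and $\mu<y$, we have pointwise
\[ (A-\mu)(y^2-D^2)=2y(A-\mu)(y-D)+(\mu-A)(y-D)^2\le2y\,|A-\mu|\,|y-D|+y(y-D)^2. \]
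By concavity $\E D\ge\E g$, and so
\[ \E(y-D)^2=2y(y-\E D)\le2y(y-\E g)\le2\big(y^2-(\E g)^2\big)=2V. \]
Cauchy--Schwarz now gives \eqref{eq:claim}.

Finally, $\E A\ge\E u$ implies $a\le\sd(u)\le h_i+\sqrt V$. Substituting this in \eqref{eq:claim} and using \eqref{eq:V},
\[ a^2\le h_i^2+3\kappa h_i\sqrt V+5\kappa V\le h_i^2+4\kappa h_ih_j+4\kappa^2h_i^2+15\kappa h_j^2+15\kappa^3h_i^2. \]
As $15\kappa\le2$, this proves \eqref{eq:helstep}.
\end{proof}

\subsection{A Polynomial Comparison, Proof of Theorem \ref{thm:poly}}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Define $f_j$ and $\delta_j$ as in the proof of Theorem \ref{thm:main}. By Fact \ref{fac:ent}(3), $\Hel_j(f_{j-1})\le\delta_j$. Fix $i$ and put
\[ T_i=\sum_{j>i}\kappa_{ij}\delta_j,\qquad M^2=\max_{j\ge i}\Hel_i(f_j). \]
Cauchy--Schwarz gives $\sum_{j>i}\kappa_{ij}\sqrt{\delta_j}\le\sqrt{KT_i}$. We iterate \eqref{eq:helstep} starting from $\Hel_i(f_i)=0$, and bound the factor $\sqrt{\Hel_i}$ in its middle term by $M$. This gives
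\[ M^2\le e^{6L}\big(4M\sqrt{KT_i}+15T_i\big)\le\tfrac12M^2+8e^{12L}KT_i+15e^{6L}T_i. \]
Hence $M^2\le30e^{12L}(1+K)T_i$.

Next we sum \eqref{eq:entstep} over the steps $j>i$, starting from $\Ent_i(f_i)=0$:
\[ \Ent_i(f_n)\le12KM^2+12T_i\le360\,e^{12L}(1+K)^2\,T_i. \]
The theorem follows because $\sum_iT_i\le K\sum_j\delta_j$.
\end{proof}

\section{Application: Sampling Using the Scan}\label{sec:app}

Let $G$ be a simple graph on the vertex set $[n]$ with maximum degree $\Delta$. A list-coloring instance assigns a list $\mathcal L(v)\subseteq[q]$ to each vertex, and $\pi$ is uniform on the proper colorings from these lists. Following \cite{BCF26}, the instance is \emph{$(s,r)$-slack} if
\[ |\mathcal L(v)|-\deg(v)\ge s\ge q/r\qquad\text{for every }v. \]
This implies $\Delta\le rs$. Ordinary colorings with $q\ge(1+\delta)\Delta$ are $(s,r)$-slack with $s=q-\Delta\geq\delta\Delta$ and $r=1+1/\delta$.

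The antiferromagnetic Potts model with parameter $\beta\in(0,1]$ is the law $\pi(x)\propto\beta^{\mathrm{mono}(x)}$ on $[q]^n$, where $\mathrm{mono}(x)$ is the number of monochromatic edges.

We use the following result. It is the inequality from which Theorems 1.3 and 1.4 of \cite{BCF26} are deduced; see Theorem 8.2 there and its applications in Section 8.

\begin{theorem}[\cite{BCF26}]\label{thm:at}
\leavevmode
\begin{enumerate}
\item For every $r\ge1$ there are $s_0$ and $A$ such that $\AT(\pi)\le A$ for every $(s,r)$-slack instance with $s\ge s_0$.
\item For every $\delta>0$ there is $A$, and for every $\beta$ there is $\Delta_0(\beta,\delta)$, such that the Potts model has $\AT(\pi)\le A$ whenever $\Delta\ge\Delta_0(\beta,\delta)$ and $q\ge(1+\delta)(1-\beta)\Delta$.
\end{enumerate}
\end{theorem}

The \emph{Metropolis scan} for list colorings visits the vertices in order. At $v$ it proposes a uniformly random color from $\mathcal L(v)$, and accepts it if no neighbor of $v$ has that color.

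\begin{theorem}\label{thm:col}
For every $r\ge1$ there are $s_1$ and $C$ such that the following holds for every $(s,r)$-slack instance with $s\ge s_1$, and for every ordering.
\begin{enumerate}
\item One sweep of the systematic scan multiplies the relative entropy to $\pi$ by at most $1-1/C$, and $\Tmix(\varepsilon)\le C\log(2n/\varepsilon)$.
\item The Metropolis scan satisfies $\Tmix(\varepsilon)\le C\big(\log(2n/\varepsilon)+\log\log q\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:potts}
For every $\delta>0$ there is $C$, and for every $\beta\in(0,1]$ there is $\Delta_1(\beta,\delta)$, such that the following holds. If $\Delta\ge\Delta_1(\beta,\delta)$ and $q\ge(1+\delta)(1-\beta)\Delta$, then the systematic scan for the Potts model, in any order, satisfies $\Tmix(\varepsilon)\le C\log(2n/\varepsilon)$.
\end{theorem}

In both models $\kappa_{ij}=0$ for non-adjacent vertices. The top links of edges have the following form.

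\begin{lemma}\label{lem:edge}
Let $t\in[0,1]$, and let $p,p'$ be distributions on $[q]$ with $t\,p(a)\le\vartheta$ and $t\,p'(a)\le\vartheta$ for all $a$, where $\vartheta\le1/5$. Then the law proportional to $p(a)p'(b)(1-t\,\mathbf 1[a=b])$ satisfies \eqref{eq:kappa} with $\kappa=3\vartheta$.
\end{lemma}

\begin{proof}
Let $Z\le1$ be the normalizing constant. The marginals are $p(a)(1-tp'(a))/Z$ and $p'(b)(1-tp(b))/Z$. So the density with respect to their product is at most $Z/(1-\vartheta)^2\le1+3\vartheta$.
\end{proof}

\subsection{List Colorings, Proof of Theorem \ref{thm:col}}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Take $s_1=\max\{s_0,24\}$. Fix an edge and the colors of all other vertices. Each endpoint then has at least $s$ colors left in its list. Lemma \ref{lem:edge} applies with $t=1$ and $\vartheta=1/s$, so $\kappa_{ij}\le3/s\le1/8$ on edges. Thus $K\le3\Delta/s\le3r$, and $R\le24r$ by Lemma \ref{lem:two}. Theorem \ref{thm:main}, Corollary \ref{cor:contract} and Theorem \ref{thm:at} give the entropy contraction.

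Now start from any coloring. Each update chooses uniformly among at least $s$ colors. Hence after one sweep every coloring has probability at most $s^{-n}$, whereas its probability under $\pi$ is at least $q^{-n}$. The relative entropy after one sweep is therefore at most $n\log r$. Contraction and Pinsker's inequality give the mixing time.

The Metropolis move at $v$ is a partial update in which $\theta_v$ is the fraction of $\mathcal L(v)$ not used by the neighbors of $v$. We have $\theta_v\ge s/q\ge1/r$. Recoloring one neighbor changes $\theta_v$ by at most $1/s$, so $\Gamma\le\Delta/s\le r$. Theorem \ref{thm:partial}, Corollary \ref{cor:contract} and Theorem \ref{thm:at} again give a contraction rate that depends only on $r$. The initial relative entropy is at most $n\log q$, and the second item follows.
\end{proof}

\begin{remark}
For smaller slack, Theorem \ref{thm:poly} still compares the two chains. If every list has at least $\deg(v)+s$ colors and $s\ge\max\{24,\sqrt\Delta\}$, then $K\le3\Delta/s$ and $L\le9$. Each sweep then removes at least a fraction $c/\big(1+\AT(\pi)(1+\Delta/s)^3\big)$ of the relative entropy, for an absolute constant $c>0$.
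\end{remark}

\subsection{The Antiferromagnetic Potts Model, Proof of Theorem \ref{thm:potts}}

\begin{proof}[Proof of Theorem \ref{thm:potts}]
Take $\Delta_1=\max\{\Delta_0(\beta,\delta),24/\delta\}$. Put $t=1-\beta$ and $s=q-t\Delta$. Then $s\ge\delta t\Delta$ and $q/s\le1+1/\delta$.

Suppose that at most $\Delta$ neighbors of a vertex are colored, $k_a$ of them with color $a$. Color $a$ receives weight $\beta^{k_a}\le1$, and the total weight is
\[ \sum_a\beta^{k_a}\ge\sum_a(1-tk_a)\ge s. \]
So every normalized weight is at most $1/s$. Lemma \ref{lem:edge} applies with $\vartheta=1/(\delta\Delta)$, giving $\kappa_{ij}\le3/(\delta\Delta)\le1/8$ on edges and $R\le24/\delta$. As before, each sweep contracts relative entropy at a rate that depends only on $\delta$.

Let $\nu$ be the law after one sweep from any configuration. Then $\nu(y)\le s^{-n}$ and $\pi(y)\ge\beta^{\mathrm{mono}(y)}q^{-n}$ for all $y$. When the later endpoint of an edge is updated, it takes the color of the earlier one with probability at most $\beta/s$. Hence $\E_\nu[\mathrm{mono}]\le n\Delta\beta/s$. Using $\beta\log(1/\beta)\le t$, the relative entropy of $\nu$ is at most
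\[ n\log\frac qs+\frac{n\Delta\beta}{s}\log\frac1\beta\le n\log\Big(1+\frac1\delta\Big)+\frac n\delta. \]
Contraction and Pinsker's inequality finish the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $m=\Delta+1$, let $2\le s\le m/28$ be an integer, and let $q=\Delta+s$. Let $G$ be the disjoint union of $N\ge1$ copies of $K_m$. For every fixed ordering, the systematic scan on proper $q$-colorings of $G$ satisfies
\[ \Tmix(1/4)\ge c\,(\Delta/s)^2\log(2N). \]
\end{theorem}

The reason is that a color released by one vertex is picked up about $s$ updates later. It therefore drifts around the cyclic order with fluctuations of order $s$ per sweep. The next lemma turns this into an eigenfunction.

\begin{lemma}\label{lem:eig}
For one copy of $K_m$ and any ordering, the sweep has a complex eigenfunction $F\ne0$ with $\E F=0$ whose eigenvalue $\zeta$ satisfies $|\zeta|\ge\exp(-98s^2/m^2)$. The function $F$ depends only on the location of one fixed color.
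\end{lemma}

\begin{proof}
A proper coloring leaves $s-1$ colors unused. An update chooses uniformly among these and the current color of the vertex. Fix a color. Say that it is in state $k\in\{0,\dots,m-1\}$ if exactly $k$ updates will precede the next update of the vertex holding it, and in state $*$ if it is unused.

Under single updates this state is a Markov chain. From $k\ge1$ it moves to $k-1$. From $0$ or $*$ it moves to $m-1$ with probability $1/s$, and otherwise to $*$. The function given by $\varphi(k)=z^{-k}$ and $\varphi(*)=1$ is an eigenfunction with eigenvalue $z\neq0$ provided that
\begin{equation}\label{eq:char}
z^{m-1}\big(1+s(z-1)\big)=1.
\end{equation}

We look for a root $z=e^w$ with $|w|\le7/m$. On this disc $s|w|\le1/4$ and $|w|\le1/8$. Put $y=s(e^w-1)$, so that $|y|\le\frac98s|w|\le\frac12$, and let $Q(w)=\log(1+y)-sw$. Then
\[ |Q(w)|\le|y|^2+s|w|^2\le2s^2|w|^2\le\frac{98s^2}{m^2}\le\frac18. \]
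Since $q=m-1+s\ge m$, the continuous map $w\mapsto(2\pi\mathrm i-Q(w))/q$ sends the disc to itself. By Brouwer's theorem it has a fixed point $w$. This point satisfies $qw+Q(w)=2\pi\mathrm i$, which gives \eqref{eq:char}. Moreover $0<|w|<2\pi$, so $z\ne1$, and $|\operatorname{Re}w|\le98s^2/m^3$.

Let $F$ be $\varphi$ of the state at the start of a sweep, and let $\zeta=z^m$. At stationarity the law of the state is the same before and after each update. So $\E F=z\,\E F$, and $\E F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The cliques evolve independently, each under the ordering induced on it. Start each clique at a coloring where $|F|$ is largest, and rescale $F$ so that it equals $1$ there. After $t$ sweeps the mean of $F$ is $\zeta^t$.

One clique alone shows that the total variation distance is at least $|\zeta|^t/2$. This exceeds $1/4$ when $t<(m^2\log2)/(98s^2)$, which proves the theorem for $N<512$.

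For $N\ge512$, let $Y$ be the sum of the $N$ copies of $F$. It has mean $N\zeta^t$ after $t$ sweeps and mean $0$ under $\pi$. Its variance is at most $N$ in both cases. Chebyshev's inequality for the event $\{|Y|\ge N|\zeta|^t/2\}$ shows that the distance is at least $1-8/(N|\zeta|^{2t})$. This is at least $1/2$ when $t\le m^2\log(N/16)/(196s^2)$. Finally, $\log(N/16)\ge\frac12\log(2N)$.
\end{proof}

\begin{remark}[Spectral independence does not suffice]
Pin any vertices of a clique, leaving $k\ge2$ free vertices and $\ell=k+s-1\ge3$ colors. Let $g_v$ be functions on these colors with mean zero under the uniform law. For $u\ne v$ we have $\Cov(g_u(x_u),g_v(x_v))=-\langle g_u,g_v\rangle/(\ell-1)$. Hence
\[ \Var\Big(\sum_vg_v(x_v)\Big)=\frac{\ell}{\ell-1}\sum_v\|g_v\|^2-\frac1{\ell-1}\Big\|\sum_vg_v\Big\|^2\le\frac32\sum_v\Var\big(g_v(x_v)\big). \]
So the examples are spectrally independent under all pinnings, with an absolute constant. For $s=2$ and $N=1$, the down-up walk is a lazy star transposition shuffle, which mixes in $O(n\log n)$ steps \cite{FOW85,Dia88}. By Theorem \ref{thm:lower} the scan needs $\Omega(n^2)$ sweeps.
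\end{remark}

\begin{remark}[A quadratic loss is necessary]
For one clique, $\kappa_{ij}=1/s$, so $K=\Delta/s$ and $L=\Delta/s^2$. Take $\max\{8,\sqrt\Delta\}\le s\le m/28$, so that Theorem \ref{thm:poly} applies with $L\le1$. Suppose that its conclusion holds for every ordering with some constant $B$.

Apply it in the reversed order to $f=1+\eta g$ and let $\eta\to0$. Taking for $g$ the real and imaginary parts of $F$, and adding, we obtain
\[ |\zeta|^2\sum_v\|F-\Pp_vF\|^2\le B\,(1-|\zeta|^2)\,\|F\|^2. \]
Normalize $F$ as in Lemma \ref{lem:eig}, so that it equals $1$ when the tracked color is unused. That color is available at $v$ with probability $s/q$, and is then chosen with probability $1/s$. Therefore
\[ \sum_v\|F-\Pp_vF\|^2=\Big(1-\frac1s\Big)\E|F-1|^2\ge\frac12\|F\|^2. \]
Since $|\zeta|^2\ge e^{-1/4}$ and $1-|\zeta|^2\le196s^2/m^2$, it follows that $B\ge K^2/600$.
\end{remark}

\begin{thebibliography}{AJKPV22}
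\bibitem[AALV09]{AALV09} D. Aharonov, I. Arad, Z. Landau and U. Vazirani. The detectability lemma and quantum gap amplification. STOC 2009.
\bibitem[AAV16]{AAV16} A. Anshu, I. Arad and T. Vidick. Simple proof of the detectability lemma and spectral gap amplification. \emph{Physical Review B} 93, 205142, 2016.
\bibitem[AJKPV22]{AJKPV22} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. STOC 2022.
\bibitem[ALO20]{ALO20} N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. FOCS 2020.
\bibitem[AP23]{AP23} V. L. Alev and O. Parzanchevski. Sequential sweeps and high dimensional expansion. Preprint, 2023.
\bibitem[AR24]{AR24} V. L. Alev and S. Rao. Expanderizing higher order random walks. Preprint, 2024.
\bibitem[BCF+26]{BCF26} M. Boban, X. Chen, W. Feng, H. Guo, J. Liu, K. Liu, X. Yang and X. Zhang. Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold. arXiv:2612.26738, 2026.
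\bibitem[BR26]{BR26} A. Blanca and M. T. Rafid. Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy. arXiv:2609.05750, 2026.
\bibitem[BZ23]{BZ23} A. Blanca and X. Zhang. Rapid mixing of global Markov chains via spectral independence: the unbounded degree case. arXiv:2307.00683, 2023.
\bibitem[CMT15]{CMT15} P. Caputo, G. Menz and P. Tetali. Approximate tensorization of entropy at high temperature. \emph{Annales de la Facult\'e des Sciences de Toulouse} 24, 2015.
\bibitem[DGJ06]{DGJ06} M. Dyer, L. A. Goldberg and M. Jerrum. Systematic scan for sampling colorings. \emph{Annals of Applied Probability} 16, 2006.
\bibitem[DGJ08]{DGJ08} M. Dyer, L. A. Goldberg and M. Jerrum. Dobrushin conditions and systematic scan. \emph{Combinatorics, Probability and Computing} 17, 2008.
\bibitem[Dia88]{Dia88} P. Diaconis. \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.
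\bibitem[FOW85]{FOW85} L. Flatto, A. M. Odlyzko and D. B. Wales. Random shuffles and group representations. \emph{Annals of Probability} 13, 1985.
\bibitem[GM24]{GM24} J. Gaitonde and E. Mossel. Comparison theorems for the mixing times of systematic and random scan dynamics. Preprint, 2024.
\bibitem[Hay06]{Hay06} T. P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. FOCS 2006.
\bibitem[Mar15]{Mar15} K. Marton. Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance. Preprint, 2015.
\bibitem[Miz26]{Miz26} C. Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126, 2026.
\bibitem[Wil04]{Wil04} D. B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Annals of Applied Probability} 14, 2004.
\end{thebibliography}

\end{document}
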